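\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{oldconj}[oldthm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\LP}{\mathcal{LP}^{+}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}

\title{Hankel determinants of Rayleigh-type sums for\\ hypergeometric functions and a conjecture of Sokal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We study the Hankel determinants formed from the Rayleigh-type sums over the zeros of a hypergeometric function ${}_pF_q$, $p<q$. By means of a recurrence for Christoffel--Darboux kernels, we show that the first $2k+3$ determinants are positive for all positive parameters with prescribed differences $a_j-b_j$ if and only if each difference is a nonnegative integer or is at least $k$. This is the sharp finite-order form of a conjecture of Kalmykov and Karp, which is known to fail in its original form. It follows from a fractional version of Laguerre's multiplier theorem, valid on the whole class $\LP$. As an application, we prove Sokal's conjecture on the Stieltjes continued fraction for the logarithmic derivative of ${}_1F_2$.

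\section{Introduction}

For $p<q$ and positive parameters, the hypergeometric series
\begin{equation}\label{pFq}
 {}_pF_q(a_1,\dots,a_p;b_1,\dots,b_q;t)=\sum_{n=0}^\infty\frac{(a_1)_n\cdots(a_p)_n}{(b_1)_n\cdots(b_q)_n}\,\frac{t^n}{n!},
\end{equation}
where $(a)_n=a(a+1)\cdots(a+n-1)$, is an entire function of order $1/(q-p+1)$. We call $\gamma_j=a_j-b_j$, $1\le j\le p$, its \emph{gaps}, and write $\N_0=\{0,1,2,\dots\}$.

A question going back to Hurwitz asks when \eqref{pFq} lies in the Laguerre--P\'olya class $\LP$, the closure under locally uniform convergence of the real polynomials with all zeros in $(-\infty,0]$. This can be tested by Hankel determinants. For a formal power series $f$ with $f(0)=1$, define $\sigma_m$ by
\begin{equation*}
 \frac{f'(t)}{f(t)}=\sum_{m=0}^\infty(-1)^m\sigma_{m+1}t^m .
\end{equation*}
If $f(t)=\prod_i(1+\xi_it)$, then $\sigma_m=\sum_i\xi_i^m$ is the Rayleigh-type sum over the zeros $-1/\xi_i$. We put $\Delta^{(e)}_s=\det(\sigma_{i+j+e})_{0\le i,j<s}$ and merge the cases $e=1,2$ into the single sequence
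\begin{equation}\label{Hn}
 H_n=H_n(f)=\Delta_s^{(e)},\qquad n=2s+e-3,\quad s\ge1,\quad e\in\{1,2\},
\end{equation}
with $H_n=1$ for $n<0$. Thus $H_0=\sigma_1$, $H_1=\sigma_2$, $H_2=\sigma_1\sigma_3-\sigma_2^2$, and so on.

\begin{oldthm}[Grommer \cite{Grommer}]\label{thm:A}
A real entire function $f$ of order less than $1$, with $f(0)=1$ and infinitely many zeros, belongs to $\LP$ if and only if $H_n(f)>0$ for all $n$.
\end{oldthm}

Baricz and \v{S}tampach \cite{BS} evaluated such determinants for the Coulomb wave functions, and Chung, Lee and Park \cite{CLP} did so for the Bessel derivative
\begin{equation*}
 2^\nu\Gamma(\nu)x^{1-\nu}J_\nu'(x)={}_1F_2\big(\nu/2+1;\,\nu/2,\,\nu+1;\,-x^2/4\big),
\end{equation*}
whose gap is $1$. The idea of \cite{CLP} is to regard the Rayleigh-type sums as moments, to tie them by Christoffel's formula to a continued fraction of Lommel type, and then to follow the signs of the determinants as the parameter moves. In this paper we study the signs of such determinants for arbitrary real gaps.

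The earlier results on the role of the gaps may be listed as follows.

\begin{oldthm}\label{thm:B}
Let $b_1,\dots,b_q>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item {\rm(Hurwitz \cite{Hurwitz})} ${}_0F_q\in\LP$.
\item {\rm(Richards \cite{Richards}, Kalmykov and Karp \cite{KK})} If $p\le q$ and all gaps lie in $\N_0$, then ${}_pF_q\in\LP$.
\item {\rm(Ki and Kim \cite{KiKim})} For $a_1,\dots,a_p>0$, the function ${}_pF_p$ belongs to $\LP$ only if all gaps lie in $\N_0$ after a reordering of the $a_j$.
\item {\rm(Sokal \cite{Sokal})} The conclusion of {\rm(iii)} holds for $p<q$ if ${}_pF_q\in\LP$ for arbitrarily large $b_{p+1},\dots,b_q$.
\end{enumerate}
\end{oldthm}

Part (iv) disproves the conjecture of Kalmykov and Karp \cite[Conjecture 3]{KK} that nonnegative gaps suffice when $p<q$. Regions of parameters in which ${}_1F_2\in\LP$ were later found by Cho, Chung and Park \cite{CCP} and by Zullo \cite{Zullo}.

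To produce explicit counterexamples, Sokal used the Stieltjes continued fraction
\begin{equation}\label{CF}
 \frac{f'(t)}{f(t)}=\cfrac{\alpha_0}{1+\cfrac{\alpha_1t}{1+\cfrac{\alpha_2t}{1+\cdots}}}
\end{equation}
for $f(t)={}_1F_2(b+\gamma;b,c;t)$. Each $\alpha_n$ is a quotient $N_n/D_n$ of polynomials in $\gamma,b,c$. His computations for small $n$ suggested that every unit added to the gap delays the first negative coefficient by two steps, and he made the following assertions.

\begin{oldconj}[Sokal {\cite[Appendix]{Sokal}}]\label{conj:C}\
\begin{enumerate}[label=\rm(\alph*)]
\item $D_n>0$ whenever $b,c>0$ and $\gamma\ge\lfloor(n-2)/2\rfloor$.
\item $N_n$ has degree $\binom n2+1$ in $c$, and its leading coefficient is
\begin{equation*}
\begin{cases}
 (\gamma-k)\prod_{i=0}^{k-1}(\gamma-i)^{2k-2i}&\text{if } n=2k+1,\\[1mm]
 (b+\gamma+k+1)\prod_{i=0}^{k}(\gamma-i)^{2k-2i+1}&\text{if } n=2k+2.
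\end{cases}
\end{equation*}
\end{enumerate}
\end{oldconj}

Already the positivity of $D_5$ was verified in \cite{Sokal} by computer algebra, and we know of no result for general $n$. Theorem \ref{thm:A} is of no help here, since by Theorem \ref{thm:B} (iv) the range in (a) contains functions with nonreal zeros.

We prove Conjecture \ref{conj:C} and determine the corresponding range for every $p<q$. Put
\begin{equation*}
 \W_k=\N_0\cup[k,\infty)\quad(k\in\N_0),\qquad \W_k=\mathbb R\quad(k<0).
\end{equation*}
It turns out that $\alpha_0,\dots,\alpha_{2k+2}$ are positive for all positive parameters with given gaps if and only if every gap lies in $\W_k$. Sets of this shape are familiar from the theorem of FitzGerald and Horn on Hadamard powers \cite{FH} and from the Wallach set of a symmetric cone \cite{FK}.

In section 2 we write $H_n$ as a minor of a Christoffel--Darboux kernel and derive a recurrence for such kernels. Section 3 introduces the cones that this recurrence preserves. The main results are given in section 4, and section 5 contains the proof of Theorem \ref{thm:sokal}, which settles Conjecture \ref{conj:C}.

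\section{Continued fractions and Christoffel--Darboux kernels}

We recall the classical formulas of Stieltjes (see \cite{Wall}). If \eqref{CF} holds as an identity of formal series, then
\begin{equation}\label{St1}
 H_n=\prod_{j=0}^n\alpha_j^{\lfloor(n-j)/2\rfloor+1}.
\end{equation}
Conversely, if $H_0\cdots H_{n-1}\ne0$, then $\alpha_0,\dots,\alpha_n$ are uniquely determined by $f$, and
\begin{equation}\label{St2}
 \alpha_n=\frac{H_nH_{n-3}}{H_{n-1}H_{n-2}}.
\end{equation}
For $n\ge0$, with $s=\lfloor n/2\rfloor+1$ as in \eqref{Hn} and $r=\lceil n/2\rceil$, we set
\begin{equation*}
 E_n(b)=\prod_{j=1}^{n+1}(b)_j,\qquad A_n(a)=\prod_{i=0}^{s-1}(a+i)^{s-i},\qquad \Pi_n(\gamma)=\prod_{i=0}^{r-1}(\gamma-i)^{r-i},
\end{equation*}
and we let all three equal $1$ for $n<0$.

\begin{lemma}\label{lem:gauss}
For $a,b,c>0$ and $\gamma=a-b$, we have
\begin{equation*}
 H_n\big({}_0F_1(;c;\cdot)\big)=\frac1{E_n(c)},\qquad H_n\big({}_1F_1(a;b;\cdot)\big)=\frac{A_n(a)\,\Pi_n(\gamma)}{E_n(b)}.
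\end{equation*}
\end{lemma}

\begin{proof}
These come from the continued fractions of Gauss. The functions $B_c={}_0F_1(;c;\cdot)$ satisfy $B_c'=B_{c+1}/c$ and $B_c=B_{c+1}+tB_{c+2}/[c(c+1)]$. Hence \eqref{CF} holds for $B_c$ with
\begin{equation}\label{lommel}
 \alpha_0=\frac1c,\qquad \alpha_n=\frac1{(c+n-1)(c+n)}\quad(n\ge1).
\end{equation}
The functions $M_{a,b}={}_1F_1(a;b;\cdot)$ satisfy $M_{a,b}'=(a/b)M_{a+1,b+1}$ and
\begin{align*}
 M_{a,b}&=M_{a+1,b+1}+\frac{\gamma\,t}{b(b+1)}M_{a+1,b+2},\\
 M_{a+1,b+1}&=M_{a+1,b+2}+\frac{(a+1)\,t}{(b+1)(b+2)}M_{a+2,b+3}.
\end{align*}
Hence \eqref{CF} holds for $M_{a,b}$ with $\alpha_0=a/b$ and, for $i\ge0$,
\begin{equation}\label{kummer}
 \alpha_{2i+1}=\frac{\gamma-i}{(b+2i)(b+2i+1)},\qquad \alpha_{2i+2}=\frac{a+i+1}{(b+2i+1)(b+2i+2)}.
\end{equation}
It remains to apply \eqref{St1}.
\end{proof}

For higher hypergeometric functions, $f'/f$ has no such two-step recurrence. We shall recover one by passing to two variables.

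By a \emph{kernel} we mean a real formal series $\Phi=\sum_{i,j\ge0}\Phi_{ij}x^iy^j$ with $\Phi_{ij}=\Phi_{ji}$, and we write $[\Phi]_s=(\Phi_{ij})_{0\le i,j<s}$. For series in one variable, put
\begin{equation*}
 \varphi\otimes\psi=\varphi(x)\psi(y),\qquad \varphi\wedge\psi=\varphi\otimes\psi-\psi\otimes\varphi,\qquad \vartheta=t\frac{d}{dt}.
\end{equation*}
Every kernel is a formal series in $u=x+y$ and $v=xy$, and the partial derivatives in these variables are
\begin{equation}\label{uv}
 \partial_u=\frac{x\partial_x-y\partial_y}{x-y},\qquad \partial_v=\frac{\partial_y-\partial_x}{x-y}.
\end{equation}
In particular,
\begin{equation*}
 \partial_u(f\otimes f)=\frac{\vartheta f\wedge f}{x-y},\qquad \partial_v(f\otimes f)=\frac{f\wedge f'}{x-y}
\end{equation*}
are kernels of Christoffel--Darboux type, or Bezoutians. Their relation to Hankel forms is classical (see \cite{KN}).

\begin{lemma}\label{lem:bez}
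If $f(0)=1$, then for $s\ge1$,
\begin{equation*}
 \Delta_s^{(1)}=\det\,[\partial_u(f\otimes f)]_s,\qquad \Delta_s^{(2)}=\det\,[\partial_v(f\otimes f)]_s .
\end{equation*}
\end{lemma}

\begin{proof}
Taking divided differences of $\vartheta f/f$ and $-f'/f$, we see that the two kernels equal
\begin{equation*}
 f(x)f(y)\sum_{i,j\ge0}(-1)^{i+j}\sigma_{i+j+e}\,x^iy^j
\end{equation*}
with $e=1$ and $e=2$, respectively. Multiplication by $f(x)f(y)$ acts on $[\,\cdot\,]_s$ as a congruence by a unitriangular matrix. Neither this nor the signs $(-1)^{i+j}$ affect the determinant.
\end{proof}

For $a,b>0$, let $T_{a,b}$ be the multiplier
\begin{equation*}
 T_{a,b}\sum_{n\ge0}g_nt^n=\sum_{n\ge0}\frac{(a)_n}{(b)_n}\,g_nt^n .
\end{equation*}
Up to a constant factor, $T_{a,b}\,g$ is the fractional derivative $t^{1-b}(d/dt)^{a-b}\big(t^{a-1}g\big)$. Let $S_{a,b}$ denote the action of $T_{a,b}$ in both variables $x$ and $y$. On kernels we also define
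\begin{equation*}
 L_{a,b}\Phi=\frac{S_{a,b}\big((x-y)\Phi\big)}{x-y},\qquad \Omega_\kappa=\partial_x\partial_y+\kappa\,\partial_v .
\end{equation*}
The numerator of $L_{a,b}\Phi$ is antisymmetric, so the quotient is again a kernel. The operator $\Omega_\kappa$ is Koornwinder's lowering operator for orthogonal polynomials in two variables \cite{Koornwinder}.

\begin{theorem}\label{thm:rec}
Let $a,b>0$, $\gamma=a-b$ and $\lambda=a/[b^2(b+1)^2]$. The following identities hold on kernels:
\begin{align}
 \partial_uS_{a,b}&=L_{a,b}\,\partial_u,\label{R1}\\
 L_{a,b}&=\frac ab\,S_{a+1,b+1}+\gamma\lambda\,v\,L_{a+1,b+2}\,\Omega_{b+1},\label{R2}\\
 \partial_vS_{a,b}&=\frac ab\,L_{a+1,b+1}\,\partial_v+\gamma\lambda\,(v\partial_v+b+1)\,S_{a+1,b+2}\,\Omega_0.\label{R3}
\end{align}
\end{theorem}

\begin{proof}
Identity \eqref{R1} follows from \eqref{uv}, because $S_{a,b}$ commutes with $x\partial_x-y\partial_y$. In \eqref{R2} and \eqref{R3}, both sides are linear and shift the total degree by a fixed amount. By polarization, it suffices to test them on $\Phi=g\otimes g$ with $g$ a polynomial. Put
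\begin{equation*}
 f=T_{a,b}\,g,\qquad F=T_{a+1,b+1}\,g,\qquad G=T_{a+1,b+2}\,g'.
\end{equation*}
A comparison of coefficients gives
\begin{alignat}{2}
 T_{a,b}(tg)&=\frac ab\,tF,&\qquad f&=F+\frac{\gamma}{b(b+1)}\,tG,\label{C1}\\
 F&=\frac{T_{a+1,b+2}(\vartheta+b+1)g}{b+1},&\qquad f'&=\frac ab\,T_{a+1,b+1}\,g'=\frac{a\,(\vartheta+b+1)G}{b(b+1)}.\label{C2}
\end{alignat}
By \eqref{C1},
\begin{equation*}
 (x-y)L_{a,b}\Phi=\frac ab\,(tF)\wedge f=\frac ab\,(x-y)\,F\otimes F+\frac{a\gamma}{b^2(b+1)}\,v\,F\wedge G .
\end{equation*}
Since $\big((\vartheta+\kappa)g\big)\wedge g'=(x-y)\Omega_\kappa\Phi$, the first relation in \eqref{C2} yields
\begin{equation*}
 F\wedge G=\frac{x-y}{b+1}\,L_{a+1,b+2}\,\Omega_{b+1}\Phi,
\end{equation*}
and \eqref{R2} follows. Next, the second relations in \eqref{C1} and \eqref{C2} give
\begin{equation*}
 (x-y)\,\partial_vS_{a,b}\Phi=f\wedge f'=\frac ab\,S_{a+1,b+1}(g\wedge g')+\gamma\lambda\,(tG)\wedge(\vartheta+b+1)G .
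\end{equation*}
Here $g\wedge g'=(x-y)\partial_v\Phi$, while
\begin{equation*}
 (tG)\wedge(\vartheta+b+1)G=v\,G\wedge G'+(b+1)(x-y)\,G\otimes G=(x-y)(v\partial_v+b+1)(G\otimes G).
\end{equation*}
As $G\otimes G=S_{a+1,b+2}\,\Omega_0\Phi$, we obtain \eqref{R3}.
\end{proof}

\begin{remark}
Iteration of \eqref{R2} gives
\begin{equation*}
 L_{a,b}=\sum_{r=0}^\infty\frac{(a)_{r+1}\,\gamma(\gamma-1)\cdots(\gamma-r+1)}{(b)_{2r}(b)_{2r+1}}\;(xy)^r\,S_{a+r+1,b+2r+1}\,\Omega_{b+2r-1}\cdots\Omega_{b+3}\Omega_{b+1}.
\end{equation*}
Applied to $e^{x+y}$, which is fixed by every $\Omega_\kappa$, this is the Christoffel--Darboux formula for the continued fraction \eqref{kummer}. In general, only the terms with $r\le k+1$ contribute to $[\,\cdot\,]_{k+2}$, and their coefficients are nonnegative exactly when $\gamma\in\W_k$.
\end{remark}

\section{Kernels that are positive up to a given order}

In order to apply several multipliers in succession, we need a positivity condition that survives each of them. We write $X\succeq Y$ if the symmetric matrix $X-Y$ is positive semidefinite.

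\begin{definition}
For $N\in\mathbb Z$, let $\K_N$ be the convex cone of kernels $\Phi$ such that
\begin{equation*}
 [\partial_u^i\partial_v^j\Phi]_s\succeq0\quad\text{whenever}\quad i,j\ge0,\quad s\ge1,\quad i+2j+2(s-1)\le N .
\end{equation*}
\end{definition}

For $N<0$ there is no condition, so $\K_N$ is the space of all kernels. For $N\ge0$, we have
\begin{equation}\label{cone}
 \Phi\in\K_N\iff[\Phi]_{\lfloor N/2\rfloor+1}\succeq0,\quad\partial_u\Phi\in\K_{N-1},\quad\partial_v\Phi\in\K_{N-2}.
\end{equation}

\begin{remark}
For a real entire function $f$, the value of $\partial_v^j(f\otimes f)/j!$ at $y=x$ is the coefficient of $\eta^{2j}$ in $|f(x+i\eta)|^2$. The definition thus contains a matrix version, at the origin, of Patrick's extended Laguerre inequalities \cite{Patrick}. A different finite-order relaxation of the Laguerre--P\'olya class, by Hankel positivity along the real line, is studied in \cite{BPS}.
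\end{remark}

\begin{lemma}\label{lem:cone}
For every $N\in\mathbb Z$, the following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $g\in\LP$ and $g(0)=1$, then $g\otimes g\in\K_N$.
\item $v\,\K_{N-2}\subset\K_N$. In particular, $v\partial_v$ maps $\K_N$ into itself.
\item $\Omega_\kappa\,\K_N\subset\K_{N-2}$ for $\kappa\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\K_N$ is closed under coefficientwise limits, we may assume that $g$ is a finite product $\prod_l(1+\xi_lt)$ with $\xi_l\ge0$. Then $g\otimes g=\prod_l(1+\xi_lu+\xi_l^2v)$. By Leibniz's rule, $\partial_u^i\partial_v^j(g\otimes g)$ is a nonnegative combination of kernels $h\otimes h$, where $h$ runs over subproducts of $g$. Each $[h\otimes h]_s$ is positive semidefinite.

(ii) Let $\Psi\in\K_{N-2}$ and $i+2j+2(s-1)\le N$. We have
\begin{equation*}
 \partial_u^i\partial_v^j(v\Psi)=v\,\partial_u^i\partial_v^j\Psi+j\,\partial_u^i\partial_v^{j-1}\Psi .
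\end{equation*}
The matrix $[\,\cdot\,]_s$ of the first term is $[\partial_u^i\partial_v^j\Psi]_{s-1}$ bordered by a zero row and column. Hence both terms give positive semidefinite matrices.

(iii) By the chain rule, $\Omega_\kappa=\partial_u^2+u\,\partial_u\partial_v+v\,\partial_v^2+(\kappa+1)\partial_v$. Consequently $\partial_u\Omega_\kappa=\Omega_{\kappa+1}\partial_u$ and $\partial_v\Omega_\kappa=\Omega_{\kappa+1}\partial_v$. Let $\Phi\in\K_N$, let $i+2j+2(s-1)\le N-2$, and put $\Theta=\partial_u^i\partial_v^j\Phi$. Then
\begin{equation*}
 \partial_u^i\partial_v^j\,\Omega_\kappa\Phi=\partial_x\partial_y\Theta+(\kappa+i+j)\,\partial_v\Theta .
\end{equation*}
By assumption, $[\partial_v\Theta]_s\succeq0$ and $[\Theta]_{s+1}\succeq0$. The matrix $[\partial_x\partial_y\Theta]_s$ is obtained from a principal submatrix of $[\Theta]_{s+1}$ by congruence with $\operatorname{diag}(1,\dots,s)$, so it is positive semidefinite as well.
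\end{proof}

\begin{theorem}\label{thm:pres}
Let $N\in\mathbb Z$, $a,b>0$ and $\gamma=a-b\in\W_{\lfloor N/2\rfloor-1}$. Then $S_{a,b}$ and $L_{a,b}$ map $\K_N$ into itself. Moreover, for $\Phi\in\K_N$,
\begin{equation}\label{rem}
 L_{a,b}\Phi-\frac ab\,S_{a+1,b+1}\Phi\in\K_N,\qquad \partial_vS_{a,b}\Phi-\frac ab\,L_{a+1,b+1}\partial_v\Phi\in\K_{N-2}.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $N$, for all admissible pairs $(a,b)$ at once. There is nothing to prove for $N<0$. Let $N\ge0$ and $\Phi\in\K_N$. We first claim that
\begin{equation}\label{two}
 \gamma\,L_{a+1,b+2}\,\Omega_{b+1}\Phi\in\K_{N-2},\qquad \gamma\,S_{a+1,b+2}\,\Omega_0\Phi\in\K_{N-2}.
\end{equation}
This is trivial if $N\le1$ or $\gamma=0$. Otherwise $\gamma>0$, and the gap $\gamma-1$ of the pair $(a+1,b+2)$ lies in $\W_{\lfloor(N-2)/2\rfloor-1}$. The claim then follows from Lemma \ref{lem:cone} (iii) and the induction hypothesis. Now \eqref{rem} is a consequence of \eqref{two}, \eqref{R2}, \eqref{R3} and Lemma \ref{lem:cone} (ii).

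We next check the three conditions of \eqref{cone} for $S_{a,b}\Phi$. The sets $\W_k$ decrease with $k$, so the induction hypothesis applies to pairs with gap $\gamma$ at the levels $N-1$ and $N-2$. The first condition holds because $S_{a,b}$ acts on $[\,\cdot\,]_s$ by a diagonal congruence. By \eqref{R1}, $\partial_uS_{a,b}\Phi=L_{a,b}\partial_u\Phi\in\K_{N-1}$. Since $L_{a+1,b+1}\partial_v\Phi\in\K_{N-2}$, the second part of \eqref{rem} gives $\partial_vS_{a,b}\Phi\in\K_{N-2}$. Hence $S_{a,b}\Phi\in\K_N$.

The same conclusion holds for the pair $(a+1,b+1)$, which has the same gap. The first part of \eqref{rem} therefore yields $L_{a,b}\Phi\in\K_N$.
\end{proof}

\section{The signs of the Hankel determinants for ${}_pF_q$}

When $a-b\in\N_0$, the sequence $(a)_n/(b)_n$ is a polynomial in $n$ with negative zeros, and a theorem of Laguerre says that $T_{a,b}$ preserves $\LP$. For other gaps, the following substitute holds.

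\begin{theorem}\label{thm:lag}
Let $k\in\N_0$, and let $g\in\LP$ with $g(0)=1$. Let $b_j>0$ and $a_j-b_j\in\W_k$ for $1\le j\le p$. Then
\begin{equation*}
 H_n\big(T_{a_1,b_1}\cdots T_{a_p,b_p}\,g\big)\ \ge\ H_n(g)\ \ge\ 0,\qquad 0\le n\le2k+2 .
\end{equation*}
\end{theorem}

\begin{proof}
Put $N=2k+3$, so that $\lfloor N/2\rfloor-1=k$. Suppose that $h(0)=1$ and $\Phi=h\otimes h\in\K_N$. Let $f=T_{a,b}h$ with $b>0$ and $a-b\in\W_k$, and write $\tau_m=(a)_m/(b)_m$. By Theorem \ref{thm:pres}, $f\otimes f=S_{a,b}\Phi\in\K_N$.

We use \eqref{R1}, and apply the first part of \eqref{rem} to $\partial_u\Phi\in\K_{2k+2}$. This gives
\begin{equation*}
 [\partial_u(f\otimes f)]_s\succeq\tau_1\,[S_{a+1,b+1}\partial_u\Phi]_s\succeq0,\qquad s\le k+2 .
\end{equation*}
Similarly, the second part of \eqref{rem}, followed by the first part for the pair $(a+1,b+1)$ and the kernel $\partial_v\Phi\in\K_{2k+1}$, gives
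\begin{equation*}
 [\partial_v(f\otimes f)]_s\succeq\tau_2\,[S_{a+2,b+2}\partial_v\Phi]_s\succeq0,\qquad s\le k+1 .
\end{equation*}
The determinant is monotone on positive semidefinite matrices, and $S_{a+e,b+e}$ is the congruence by $\operatorname{diag}(\tau_{i+e}/\tau_e)_{i\ge0}$. By Lemma \ref{lem:bez}, for $n=2s+e-3\le2k+2$ we have $H_n(h)\ge0$ and
\begin{equation*}
 H_n(f)\ge H_n(h)\prod_{i=0}^{s-1}\frac{\tau_{i+e}^2}{\tau_e}\ge H_n(h),
\end{equation*}
where the last step uses $1=\tau_0\le\tau_1\le\cdots$. By Lemma \ref{lem:cone} (i), we may start from $h=g$ and repeat this step $p$ times.
\end{proof}

For hypergeometric functions the condition on the gaps is also necessary.

\begin{theorem}\label{thm:main}
Let $1\le p<q$ and $k\in\N_0$. Let $f$ be the function \eqref{pFq}, with positive parameters and gaps $\gamma_1,\dots,\gamma_p$.
\begin{enumerate}[label=\rm(\roman*)]
\item If all gaps lie in $\W_k$, then $H_n(f)>0$ and $\alpha_n>0$ for $0\le n\le2k+2$.
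\item Suppose that some gap, say $\gamma_1$, does not lie in $\W_k$, and put $m=\max\{0,\lceil\gamma_1\rceil\}\le k$. Keep $b_1$ and all gaps fixed. If $b_2,\dots,b_q$ are sufficiently large, then $\alpha_0,\dots,\alpha_{2m}$ are positive, whereas $\alpha_{2m+1}<0$ and $H_{2m+1}(f)<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $f=T_{a_1,b_1}\cdots T_{a_p,b_p}\,g$ with $g={}_0F_{q-p}(;b_{p+1},\dots,b_q;\cdot)$. By Theorem \ref{thm:B} (i), $g\in\LP$. Its order lies in $(0,1)$, so it has infinitely many zeros, and $H_n(g)>0$ by Theorem \ref{thm:A}. The assertion follows from Theorem \ref{thm:lag} and \eqref{St2}.

(ii) As $b_2,\dots,b_q\to\infty$, the series $f(b_{p+1}\cdots b_q\,t)$ converges coefficientwise to ${}_1F_1(a_1;b_1;t)$. By Lemma \ref{lem:gauss}, the limit has $H_0,\dots,H_{2m}>0$ and $H_{2m+1}<0$. Each $H_n$ is a polynomial in finitely many Taylor coefficients, and a positive dilation of $t$ does not change its sign. Hence $f$ has the same signs when $b_2,\dots,b_q$ are large, and \eqref{St2} gives those of the $\alpha_n$.
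\end{proof}

We now turn to ${}_1F_2$, and use the variables $\gamma,b,c$ with $a=b+\gamma$. Lemma \ref{lem:gauss} suggests the following normalization.

\begin{definition}\label{def:P}
For $n\in\mathbb Z$, the rational function $P_n(\gamma,b,c)$ is defined by
\begin{equation*}
 H_n\big({}_1F_2(a;b,c;\cdot)\big)=\frac{A_n(a)}{E_n(b)E_n(c)}\,P_n(\gamma,b,c).
\end{equation*}
\end{definition}

Thus $P_n=1$ for $n\le0$, and
\begin{align*}
 P_1&=b(b+1)+\gamma\,(b+c+1),\\
 P_2&=b(b+1)(b+2)+\gamma\,\big[(b+1)(b+2)+c(b+c+3)\big].
\end{align*}

\begin{theorem}\label{thm:sokal}
Each $P_n$ is a polynomial. For $n\ge1$, the coefficient $\alpha_n$ of ${}_1F_2(a;b,c;\cdot)$ is $N_n/D_n$ in lowest terms, where
\begin{equation}\label{ND}
\begin{split}
 N_n&=\epsilon_n\,P_nP_{n-3},\\
 D_n&=(b+n-1)(b+n)(c+n-1)(c+n)\,P_{n-1}P_{n-2},
\end{split}
\end{equation}
with $\epsilon_n=1$ for odd $n$ and $\epsilon_n=a+n/2$ for even $n$. These polynomials satisfy both {\rm(a)} and {\rm(b)} of Conjecture \ref{conj:C}.
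\end{theorem}

The expressions \eqref{ND} agree with the formulas for $\alpha_1$, $\alpha_2$ and $D_3$ displayed in \cite{Sokal}. We prove the theorem in the next section. Table \ref{table} records the first few cases of the properties of $P_n$ found there.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$n$ & degree in $c$ & leading coefficient & positive for all $b,c>0$ if\\ \hline\hline
$1,\,2$ & $1,\,2$ & $\gamma$ & $\gamma\ge0$\\
$3,\,4$ & $4,\,6$ & $\gamma^2(\gamma-1)$ & $\gamma=0$ or $\gamma\ge1$\\
$5,\,6$ & $9,\,12$ & $\gamma^3(\gamma-1)^2(\gamma-2)$ & $\gamma\in\{0,1\}$ or $\gamma\ge2$
\end{tabular}
\caption{The polynomials $P_n$ for $n\le6$}\label{table}
\end{table}

\section{Proof of Theorem \ref{thm:sokal}}

Throughout this section $f(t)={}_1F_2(a;b,c;t)=\sum_mf_mt^m$, and $n=2s+e-3$ as in \eqref{Hn}. We first determine the algebraic form of $P_n$.

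\begin{lemma}\label{lem:poly}
For $n\ge0$, $P_n$ is a polynomial. Its degree in $c$ is $d_n=\lfloor(n+1)^2/4\rfloor$, and its leading coefficient in $c$ is $\Pi_n(\gamma)$. Furthermore,
\begin{equation}\label{gap0}
 P_n(0,b,c)=E_n(b)/A_n(b).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\lceil n/2\rceil$, so that $r+s=n+1$. Consider the square matrix whose rows are the coefficients of $t,t^2,\dots,t^{n+1}$ in the series
\begin{equation*}
 t^lf\quad(1\le l\le r),\qquad t^l\,\vartheta f\quad(0\le l<s).
\end{equation*}
None of these series has a constant term, so dividing all of them by $f$ is a unitriangular column operation. After it, the first $r$ rows are the first $r$ unit vectors. The complementary block has entries $(-1)^{j-l-1}\sigma_{j-l}$ with $r<j\le n+1$ and $0\le l<s$. Reversing its rows and noting that $r-s+2=e$, we find that the determinant is $\pm H_n$. The $j$th column of the original matrix consists of integer multiples of $f_0,\dots,f_j$, whose denominators divide $(b)_j(c)_j$. Hence $E_n(b)E_n(c)H_n$ is a polynomial in $a,b,c$.

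At $a=-i$ with $0\le i<s$, the series $f$ is a polynomial of degree $i$. The $\sigma_m$ are then power sums of $i$ numbers, and the Hankel matrix defining $H_n$ has rank at most $i$. Its entries are polynomials in $a$ over $\mathbb Q(b,c)$, so $(a+i)^{s-i}$ divides its determinant. As $A_n$ is monic, $P_n$ is a polynomial.

Replacing $f(t)$ by $f(ct)$ multiplies $H_n$ by $c^{w_n}$, where $w_n=s(s+e-1)=\lfloor(n+2)^2/4\rfloor$. Since $f(ct)\to{}_1F_1(a;b;t)$ as $c\to\infty$, Lemma \ref{lem:gauss} gives $c^{w_n}P_n/E_n(c)\to\Pi_n(\gamma)$ for all $a,b>0$. The polynomial $E_n$ is monic of degree $\binom{n+2}2=w_n+d_n$, which proves the claims on the degree and the leading coefficient. Finally, $f={}_0F_1(;c;\cdot)$ when $\gamma=0$, so \eqref{gap0} also follows from Lemma \ref{lem:gauss}.
\end{proof}

To rule out cancellation in \eqref{ND}, we examine how $H_n$ can vanish near $\gamma=0$, $c=\infty$. The parameters $\gamma$ and $c$ may now be complex.

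\begin{lemma}\label{lem:branch}
Let $n\ge1$, $b=1$ and $z=1/c$. Suppose that $H_n$ vanishes along an arc on which $z\to0$ and $|\gamma|\sim C|z|^\theta$, where $C,\theta>0$. Then $\theta$ is an integer and $\theta\equiv n\pmod 2$.
\end{lemma}

\begin{proof}
Let $\hat\sigma_m(\gamma,z)$ be the Rayleigh-type sums of
\begin{equation*}
 f(ct)=\sum_{m\ge0}\frac{(1+\gamma)_m}{(m!)^2}\,t^m\prod_{j=0}^{m-1}\frac1{1+jz}.
\end{equation*}
They are holomorphic near $(0,0)$. We may therefore write $(\hat\sigma_{i+j+e})_{0\le i,j<s}=U(z)+\gamma V(\gamma,z)$ with holomorphic matrices $U$ and $V$.

The matrix $U$ belongs to ${}_0F_1(;c;ct)$. By \eqref{lommel}, this function has $\alpha_0=1$ and $\alpha_j=z+O(z^2)$ for $j\ge1$. Hence $U_{ij}=O(z^{i+j+e-1})$, and by \eqref{St1} the leading principal minor of $U$ of size $l$ is $z^{l(l+e-2)}(1+O(z))$. By the estimate on the entries, every other minor of size $l$ is $O(z^{l(l+e-2)+1})$.

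At $z=0$, Kummer's transformation ${}_1F_1(1+\gamma;1;t)=e^t\,{}_1F_1(-\gamma;1;-t)$ gives
\begin{equation*}
 \log{}_1F_1(1+\gamma;1;t)=t+\gamma\sum_{m\ge1}\frac{(-1)^{m-1}t^m}{m\cdot m!}+O(\gamma^2).
\end{equation*}
Thus $V_{ij}(0,0)=1/(i+j+e)!$. The determinants
\begin{equation*}
 \beta_l=\det\big(1/(i+j+e)!\big)_{l\le i,j<s},\qquad 0\le l\le s,
\end{equation*}
with $\beta_s=1$, are nonzero. Indeed, after row $i$ is multiplied by $(i+s-1+e)!$, column $j$ consists of the values at $i$ of a monic polynomial of degree $s-1-j$, so we obtain a Vandermonde determinant up to sign.

Expanding $\det(U+\gamma V)$ in complementary minors of $U$ and $V$, we conclude that
\begin{equation*}
 c^{w_n}H_n=\sum_{l=0}^s\gamma^{s-l}z^{l(l+e-2)}\big(\beta_l+o(1)\big)\qquad\text{as }(\gamma,z)\to(0,0).
\end{equation*}
Along the arc, the $l$th term has exact order $\theta(s-l)+l(l+e-2)$ in $|z|$. The successive differences $2l+e-1-\theta$ of these orders increase with $l$. If none of them is zero, a single term dominates and the sum cannot vanish. Therefore $\theta=2l+e-1$ for some $l$, and $e-1\equiv n\pmod2$.
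\end{proof}

\begin{lemma}\label{lem:coprime}
For $n\ge1$, the polynomial $P_n$ is relatively prime to $P_{n+1}$, to $P_{n+2}$, and to each of $a+j$, $b+j$, $c+j$ with $j\in\N_0$.
\end{lemma}

\begin{proof}
Let $R\in\mathbb C[\gamma,b,c]$ be an irreducible factor of $P_n$, and let $d$ be its degree in $c$. By Lemma \ref{lem:poly}, its leading coefficient in $c$ is a polynomial $\rho(\gamma)$ dividing $\Pi_n(\gamma)$. If $d=0$, then $R$ is a constant multiple of $\gamma-i$ for some $i\in\N_0$. This is impossible, because $P_n(i,b,c)>0$ for $b,c>0$ by Theorem \ref{thm:main} (i). Hence $d\ge1$.

By \eqref{gap0}, $R(0,b,c)$ does not depend on $c$, and it does not vanish at $b=1$. In particular $\rho(0)=0$. Together with $d\ge1$, this also shows that $R$ is not a multiple of $a+j$, $b+j$ or $c+j$.

The polynomial $z^dR(\gamma,1,1/z)$ reduces to $\rho(\gamma)$ at $z=0$ and to a nonzero multiple of $z^d$ at $\gamma=0$. It thus vanishes at the origin, but not identically on either axis. By Puiseux's theorem, it vanishes on an arc with $z\to0$ and $|\gamma|\sim C|z|^\theta$, where $C,\theta>0$. On this arc $H_n=0$. By Lemma \ref{lem:branch}, $H_{n+1}$ cannot vanish identically on it as well, so $R$ does not divide $P_{n+1}$.

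Suppose that $R$ divides $P_{n+2}$, so that $H_n=H_{n+2}=0$ on the arc. With $\sigma_0=0$ and $\Delta_0^{(e)}=1$, the Desnanot--Jacobi identity gives
\begin{equation*}
 \big(\Delta_s^{(2)}\big)^2=\Delta_s^{(1)}\Delta_s^{(3)}-\Delta_{s+1}^{(1)}\Delta_{s-1}^{(3)},\qquad
 \big(\Delta_{s+1}^{(1)}\big)^2=\Delta_{s+1}^{(2)}\Delta_{s+1}^{(0)}-\Delta_s^{(2)}\Delta_{s+2}^{(0)}.
\end{equation*}
The first formula for even $n$, and the second for odd $n$, express $H_{n+1}^2$ as a combination of $H_n$ and $H_{n+2}$. Hence $H_{n+1}=0$ on the arc, which has just been excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sokal}]
From the definitions, for $n\ge1$,
\begin{equation*}
 \frac{A_nA_{n-3}}{A_{n-1}A_{n-2}}=\epsilon_n,\qquad \frac{E_n(b)E_{n-3}(b)}{E_{n-1}(b)E_{n-2}(b)}=(b+n-1)(b+n).
\end{equation*}
Inserting Definition \ref{def:P} into \eqref{St2}, we obtain $\alpha_n=N_n/D_n$ with \eqref{ND}. The expressions $N_n$ and $D_n$ are polynomials by Lemma \ref{lem:poly}. They are relatively prime by Lemma \ref{lem:coprime}, since each of the indices $n$, $n-3$ differs from each of $n-1$, $n-2$ by one or two.

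Part (a) is clear for $n=1$. For $n\ge2$, put $k=\lfloor(n-2)/2\rfloor\ge0$, so that $n-1\le2k+2$. If $b,c>0$ and $\gamma\ge k$, then $H_{n-1}>0$ and $H_{n-2}>0$ by Theorem \ref{thm:main} (i). Hence $P_{n-1}$, $P_{n-2}$ and $D_n$ are positive.

For part (b), Lemma \ref{lem:poly} shows that the degree of $N_n$ in $c$ is
\begin{equation*}
 \left\lfloor\frac{(n+1)^2}4\right\rfloor+\left\lfloor\frac{(n-2)^2}4\right\rfloor=\frac{(n+1)^2+(n-2)^2-1}4=\binom n2+1,
\end{equation*}
and that its leading coefficient is $\epsilon_n\Pi_n\Pi_{n-3}$. If $n=2k+1$, then $\gamma-k$ occurs once in this product, and $\gamma-i$ with $0\le i<k$ has exponent $(k+1-i)+(k-1-i)=2k-2i$. If $n=2k+2$, then $\epsilon_n=b+\gamma+k+1$, and $\gamma-i$ with $0\le i\le k$ has exponent $(k+1-i)+(k-i)=2k-2i+1$. These are the values stated in Conjecture \ref{conj:C} (b).
\end{proof}

\end{document}
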